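# A SHORT PROOF OF THE WEIGHTED TAIL COPULA APPROXIMATION AND OF THE LIMIT THEOREM FOR THE BIVARIATE EXTREME VALUE TEST

Claude

*Autonomous unpublished manuscript*

Take a bivariate random sample whose dependence structure satisfies the extreme value condition. Einmahl, de Haan and Li (2006) approximated its tail copula process in a weighted norm. By combining this with a functional limit theorem for the empirical spectral measure, they found the null limit of a statistic comparing two estimators of the tail dependence function. We give a short proof of both results. A counting inequality replaces the weighted theory of quantile processes. An exact identity shows that one estimator is a bounded linear transform of the other, so no limit theorem for the spectral measure is needed. From empirical process theory we use only the textbook central limit theorem for Vapnik–Chervonenkis (VC) classes and the almost sure representation theorem.

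**1. Introduction.**

1.1. *The model.* Suppose that $(X_i,Y_i)$, $i=1,\dots,n$, is a random sample with continuous marginal distribution functions $F_1,F_2$. Put $U_i=1-F_1(X_i)$ and $V_i=1-F_2(Y_i)$, and let $C$ be their joint distribution function. Throughout we assume that there is a Radon measure $\Lambda$ on $[0,\infty]^2\setminus\{(\infty,\infty)\}$ with

$$\lim_{t\downarrow0}t^{-1}P((U_1,V_1)\in tD)=\Lambda(D)\tag{1.1}$$

for relatively compact Borel sets $D$ with $\Lambda(\partial D)=0$. Then $\Lambda(aD)=a\Lambda(D)$ for $a>0$, and both margins of $\Lambda$ are Lebesgue measure on $[0,\infty)$.

For $z=(x,y)\in[0,\infty)^2$, write $|z|=x\vee y$. Let $\mathbf 1=(1,1)$ and

$$D_z=\{(u,v):u\le x\text{ or }v\le y\},\qquad C_\theta=\{(u,v):u\wedge v\le1,\ v\le u\tan\theta\},$$

with $C_{\pi/2}=D_{\mathbf 1}$. The tail dependence function, the tail copula and the spectral distribution function are

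$$l(z)=\Lambda(D_z),\qquad R(z)=x+y-l(z),\qquad \Phi(\theta)=\Lambda(C_\theta).$$

They are linked by the spectral representation

$$l(z)=\int_0^{\pi/2}h_z\,d\Phi,\qquad h_z(\theta):=\big(x(1\wedge\tan\theta)\big)\vee\big(y(1\wedge\cot\theta)\big).\tag{1.2}$$

1.2. *Two estimators and a test.* Let $k=k(n)$ be integers with $k\to\infty$ and $k/n\to0$. With $R_i^X$ and $R_i^Y$ the ranks of $X_i$ and $Y_i$, set

$$\hat\xi_i=(\hat\xi_{i1},\hat\xi_{i2})=k^{-1}(n+1-R_i^X,\ n+1-R_i^Y).$$

The empirical spectral measure [5] is given by $\hat\Phi(\theta)=k^{-1}\#\{i:\hat\xi_i\in C_\theta\}$. Einmahl, de Haan and Li [4] test the model by comparing

$$\hat l_1(z)=\int_0^{\pi/2}h_z\,d\hat\Phi\qquad\text{and}\qquad\hat l_2(z)=k^{-1}\#\{i:\hat\xi_{i1}<x\text{ or }\hat\xi_{i2}<y\},$$

the second estimator being due to Huang [9]. Their statistic is

$$L_n=\int_{(0,1]^2}\big(\hat l_1(z)-\hat l_2(z)\big)^2|z|^{-\beta}\,dz.$$

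Their main results, Theorems 2.2 and 2.3 of [4], are a weighted approximation of $\sqrt k(\hat l_2-l)$ and the limit law of $kL_n$.

1.3. *Earlier proofs.* In [4] the weighted approximation rests on a bracketing construction, an exponential inequality for the limiting Gaussian field, and weighted bounds and approximations for uniform quantile processes. The limit law of $kL_n$ also requires the main theorem of [5] on $\sqrt k(\hat\Phi-\Phi)$, and an inspection of its proof to obtain joint convergence. That theorem is proved by analyzing an empirical process on randomly deformed copies of the sets $C_\theta$. Its later versions [7, 11] follow the same route.

Unweighted results for $\hat l_2$ under weaker smoothness, or in higher dimensions, are given in [2, 3, 6]. We know of no other proof of the two weighted results of [4].

1.4. *The present proof.* We use two observations. First, the effect of ranking at a point $z$ is bounded by the marginal empirical processes *at that same point* (Lemma 3.1). So no quantile process is needed near zero or infinity. Second, $\hat l_1$ is an explicit integral transform of the right-continuous version of $\hat l_2$, and this transform is bounded in a weighted norm (Lemma 3.2). One weak convergence statement therefore serves both estimators.

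Several ingredients have precedents. Genest and Segers ([8], Lemma 3.1) write rank estimators of the Pickands function as integrals of the empirical copula. In their Appendix G they treat weighted indicators as a single function class. Weighted convergence is applied to rank statistics in [1]. For one margin, weights acting at both zero and infinity are handled in [11], Proposition 2, with the central limit theorem that we use. The inversion on compact sets is the usual argument of Vervaat [13], and we claim no novelty for the elementary count in Lemma 3.1. What appears to be new is the identity in Lemma 3.2 and the resulting reduction.

1.5. *Outline of the paper.* Section 2 states the theorems and compares their hypotheses with those of [4]. Section 3 contains the proofs, which use no result of [4] or [5].

**2. Main results.** We begin with the limit processes, which are those of [4]. Let $W_\Lambda$ be the centered Gaussian process, indexed by Borel sets of finite $\Lambda$-measure, with covariance $\Lambda(D\cap D')$. Put

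$$W(z)=W_\Lambda(D_z),\qquad W_1(x)=W(x,0),\qquad W_2(y)=W(0,y),$$

and $W_R(z)=W_\Lambda([0,x]\times[0,y])=W_1(x)+W_2(y)-W(z)$. With $R_1,R_2$ the partial derivatives of $R$, define

$$B(z)=W_R(z)-R_1(z)W_1(x)-R_2(z)W_2(y).$$

Equivalently,

$$-B(z)=W(z)-\partial_1l(z)W_1(x)-\partial_2l(z)W_2(y).\tag{2.1}$$

If $\Lambda$ has a Lebesgue density $\lambda$, and so is concentrated on $(0,\infty)^2$, define for $0<\theta\le\pi/2$

$$\begin{aligned}Z(\theta)={}&\int_0^{1\vee\cot\theta}\lambda(u,u\tan\theta)\big(W_1(u)\tan\theta-W_2(u\tan\theta)\big)\,du\\&-W_1(1)\int_1^{1\vee\tan\theta}\lambda(1,v)\,dv-W_2(1)\int_{1\vee\cot\theta}^\infty\lambda(u,1)\,du,\end{aligned}\tag{2.2}$$

where the first term is omitted for $\theta=\pi/2$. For a function $\varphi$ of the angle and $z\in(0,1]^2$, let

$$S\varphi(z)=x\varphi(\pi/2)+\begin{cases}\displaystyle y\int_{\pi/4}^{\arctan(y/x)}\frac{\varphi(\theta)}{\sin^2\theta}\,d\theta,&y\ge x,\\[3mm]\displaystyle-x\int_{\arctan(y/x)}^{\pi/4}\frac{\varphi(\theta)}{\cos^2\theta}\,d\theta,&y<x,\end{cases}$$

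and set

$$A=S[W_\Lambda(C_\cdot)+Z].$$

We take continuous versions of $W$ (see Proposition 3.1) and of $W_\Lambda(C_\cdot)$, which is a Wiener process run with the continuous clock $\Phi$.

The second-order condition of [4] is that, for some $\alpha>0$,

$$\sup_{|z|\le1}|t^{-1}C(tz)-R(z)|=O(t^\alpha)\ \text{ as }t\downarrow0,\qquad k=o\big(n^{2\alpha/(1+2\alpha)}\big).\tag{2.3}$$

Finally, define the deterministic bias

$$b_n(z)=\sqrt k\int_0^{\pi/2}h_z\,d(\Phi_n-\Phi),\qquad\Phi_n(\theta)=\frac nkP\Big((U_1,V_1)\in\frac knC_\theta\Big).$$

As in [4], the approximations below hold on a suitable probability space carrying copies of the samples and of $W_\Lambda$.

THEOREM 2.1. *Suppose that (2.3) holds and that $R_1,R_2$ exist and are continuous on $(0,\infty)^2$. Then, for $0\le\eta<1/2$,*

$$\sup_{z\in(0,1]^2}\frac{|\sqrt k(\hat l_2(z)-l(z))+B(z)|}{|z|^\eta}\xrightarrow{P}0.$$

THEOREM 2.2. *Suppose that (2.3) holds and that $\Lambda$ has a density which is continuous on $(0,\infty)^2$. Then, on the same probability space,*

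$$\sup_{z\in(0,1]^2}\frac{|\sqrt k(\hat l_1(z)-l(z))-b_n(z)-A(z)|}{|z|}\xrightarrow{P}0.$$

THEOREM 2.3. *In addition to the conditions of Theorem 2.2, suppose that*

$$\sup_{z\in(0,1]^2}|b_n(z)|\to0.\tag{2.4}$$

*Then, for every $0\le\beta<3$,*

$$kL_n\xrightarrow{d}\int_{(0,1]^2}\frac{(A(z)+B(z))^2}{|z|^\beta}\,dz,$$

*and the integral is almost surely finite.*

REMARK 2.1. Theorem 2.1 is Theorem 2.2 of [4]. We require continuity of $R_1,R_2$ only on the open quadrant. Bücher and Dette [3] observed that continuity at the origin would force $R\equiv0$.

REMARK 2.2. Theorem 2.3 is Theorem 2.3 of [4], with (2.4) in place of Conditions 1 and 2 of [5]. Those conditions control the error in (1.1) over classes of deformations of the sets $C_\theta$. Here only the undeformed sets matter, since integration by parts gives

$$|b_n(z)|\le2\sqrt k\,\sup_\theta|\Phi_n(\theta)-\Phi(\theta)|.$$

One can see that no generality is lost without going into the wording of those conditions. In the setting of Theorem 2.2, (2.4) is *necessary* for the uniform approximation of $\sqrt k(\hat l_1-l)$ by $A$, which is what they are assumed for in [4], Theorem 2.1. Indeed, suppose that this approximation holds, and take any points $z_n\in(0,1]^2$. Then $\sqrt k(\hat l_1-l)(z_n)$ is distributed both as $A(z_n)+o_P(1)$ and as $A(z_n)+b_n(z_n)+o_P(1)$. The $A(z_n)$ are centered normal variables, and they are tight by (3.6) and Lemma 3.3. Hence $b_n(z_n)\to0$.

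REMARK 2.3. We do not reprove the limit theorem for $\hat\Phi$ itself. Also, our intermediate Theorem 2.2 uses (2.3), which [4] assumes for its two main results but not for its Theorem 2.1.

**3. Proofs.** We first give two propositions and three lemmas. The last two lemmas are not needed for Theorem 2.1.

Fix $0<\eta<1/2$; the case $\eta=0$ of Theorem 2.1 follows from any other. Put

$$q(s)=s^\eta\vee s^{1-\eta},\qquad\|f\|_q=\sup_{z\ne0}\frac{|f(z)|}{q(|z|)},$$

where the supremum is over the whole quadrant. The function $q$ is increasing, $\int_0^\infty q^{-2}<\infty$, and $s/q(s)^2\to0$ at zero and at infinity.

Let $\xi_i=(n/k)(U_i,V_i)$, and let $\mu_n$ be $n/k$ times the law of $\xi_1$. Its margins are Lebesgue measure on $[0,n/k]$. Define

$$\tilde l(z)=k^{-1}\#\{i:\xi_i\in D_z\},\qquad\hat l(z)=k^{-1}\#\{i:\hat\xi_i\in D_z\},\qquad l_n(z)=\mu_n(D_z),$$

$$w_n=\sqrt k(\tilde l-l_n),\qquad\hat w_n=\sqrt k(\hat l-l_n).$$

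We discard the null event on which the $U_i$ or the $V_i$ have ties or zeros. Then $k\hat\xi_i$ is the pair of ranks of $(U_i,V_i)$.

PROPOSITION 3.1. *Let $K$ be the one-point compactification of $[0,\infty)^2$. The processes $w_n(z)/q(|z|)$ converge weakly in $\ell^\infty(K)$ to $W(z)/q(|z|)$, both being set to zero at $0$ and $\infty$. The limit has continuous paths on $K$.*

PROOF. We use the following form of Theorem 2.11.22 in [12], whose entropy condition holds for VC classes by Theorem 2.6.7 there. Let $(K,\rho)$ be a compact metric space. Let $\{f_{n,z}:z\in K\}$ be pointwise measurable VC-subgraph classes of bounded index, with envelopes $G_n$. Suppose that, for all $\varepsilon>0$ and $\delta_n\downarrow0$,

$$PG_n^2=O(1),\qquad PG_n^2I_{\{G_n>\varepsilon\sqrt n\}}\to0,\qquad\sup_{\rho(z,z')<\delta_n}P(f_{n,z}-f_{n,z'})^2\to0,$$

and that the covariances converge pointwise. Then the empirical processes $\sqrt n(\mathbb P_n-P)f_{n,z}$ converge weakly to a centered Gaussian process with continuous paths.

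Take $f_z=I_{D_z}/q(|z|)$, $f_0=f_\infty=0$ and $f_{n,z}(u,v)=\sqrt{n/k}\,f_z(nu/k,nv/k)$. The subgraphs are fixed Boolean combinations of four half-spaces, so the VC index is bounded. Approximating $z$ from above by rational points gives pointwise measurability.

We have $f_z(u,v)\le1/q(u\wedge v)$. The two envelope expressions are therefore at most

$$2\int_0^\infty q^{-2}<\infty\qquad\text{and}\qquad2\int_0^\infty q^{-2}I_{\{1/q>\varepsilon\sqrt k\}}\to0.$$

Next, $f_z(u,v)=a_z(u)\vee c_z(v)$, where $a_z=I_{[0,x]}/q(|z|)$ and $c_z=I_{[0,y]}/q(|z|)$. Thus

$$\int(f_z-f_{z'})^2\,d\mu_n\le\int_0^\infty(a_z-a_{z'})^2+\int_0^\infty(c_z-c_{z'})^2.$$

Since $s/q(s)^2$ vanishes at both ends, $z\mapsto a_z$ and $z\mapsto c_z$ extend by zero to continuous maps from $K$ to $L^2(0,\infty)$. Their uniform continuity gives the third condition. Finally, by (1.1),

$$\operatorname{Cov}(w_n(z),w_n(z'))=\mu_n(D_z\cap D_{z'})-\frac knl_n(z)l_n(z')\to\Lambda(D_z\cap D_{z'}).\qquad\square$$

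Weak convergence to a separable limit can be realized as almost sure convergence, by composing with measure-preserving maps from one probability space ([12], Theorem 1.10.4 and Addendum 1.10.5). These maps carry along the samples and $W_\Lambda$. So from now on we assume that

$$\|w_n-W\|_q\to0\qquad\text{a.s.}\tag{3.1}$$

LEMMA 3.1. *For all $z\in[0,\infty)^2$,*

$$|\hat w_n(z)-w_n(z)|\le|w_n(x,0)|+|w_n(0,y)|+2k^{\eta-1/2}|z|^\eta.$$

PROOF. The sets $\{i:\xi_{i1}\le x\}$ and $\{i:\hat\xi_{i1}\le x\}$ are initial segments of the same ordering, so one contains the other. Their sizes are $(kx\wedge n)+\sqrt k\,w_n(x,0)$ and $\lfloor kx\rfloor\wedge n$. Their symmetric difference thus has at most $\sqrt k|w_n(x,0)|+(kx\wedge1)$ elements, and $kx\wedge1\le(k|z|)^\eta$. The same holds for the second coordinate. The size of the union changes by at most the sum of these two amounts. Divide by $\sqrt k$. $\square$

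Under (2.3) we have, for every $M>0$,

$$\sup_{0<|z|\le M}\frac{\sqrt k\,|l_n(z)-l(z)|}{|z|}=O\big(\sqrt k(k/n)^\alpha\big)\to0.\tag{3.2}$$

This is because $(l_n(z)-l(z))/|z|=R(z/|z|)-t^{-1}C(tz/|z|)$ when $t=k|z|/n\le1$.

PROPOSITION 3.2. *Under the conditions of Theorem 2.1, almost surely $\|B\|_q<\infty$ and $\|\hat w_n+B\|_q\to0$.*

PROOF. The derivatives $\partial_jl=1-R_j$ take values in $[0,1]$ and are monotone functions of $y/x$. They therefore extend continuously to $[0,\infty)^2\setminus\{0\}$.

Fix an outcome for which (3.1) holds, and put $m(z)=|W(z)|+|W_1(x)|+|W_2(y)|$. By (2.1) and Lemma 3.1, uniformly in $z$,

$$|B(z)|\le m(z),\qquad|\hat w_n(z)|\le m(z)+o(1)\,q(|z|).$$

By Proposition 3.1, $m(z)\le3\sup_{|z'|\le|z|}|W(z')|=o(q(|z|))$ as $|z|\to0$ and as $|z|\to\infty$. Hence $\|B\|_q<\infty$, and it suffices to prove that $\hat w_n\to-B$ uniformly on each set $\{1/M\le|z|\le M\}$. All remainders below are uniform on this set.

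Let $x_n$ be the $\lfloor kx\rfloor$th smallest of the $\xi_{i1}$, with $x_n=0$ if $kx<1$. Define $y_n$ likewise and put $z_n=(x_n,y_n)$. Then $\hat l(z)=\tilde l(z_n)$. Since $\tilde l(M+1,0)\to M+1$, eventually $x_n\le M+1$. From $\tilde l(x_n,0)=\lfloor kx\rfloor/k$ we get

$$\sqrt k(x_n-x)=-w_n(x_n,0)+O(k^{-1/2}).$$

The right-hand side is bounded, so $x_n-x\to0$. The same applies to $y_n$. By (3.1) and the uniform continuity of $W$ on compact sets,

$$\sqrt k(z_n-z)=-(W_1(x),W_2(y))+o(1).\tag{3.3}$$

Now (3.1) and (3.2) give

$$\hat w_n(z)=w_n(z_n)+\sqrt k\big(l_n(z_n)-l_n(z)\big)=W(z)+\sqrt k\big(l(z_n)-l(z)\big)+o(1).$$

By the mean value theorem, (3.3) and (2.1), this is $-B(z)+o(1)$. $\square$

We turn to the link between the two estimators. Write $r\vee sz=(r\vee sx,\ r\vee sy)$. For measurable $f$ with $\|f\|_q<\infty$ and $z\in(0,1]^2$, define

$$Tf(z)=\int_0^1\!\!\int_r^\infty\big\{f(\mathbf 1)-f(r\mathbf 1)+f(r\vee sz)-f(1\vee sz)\big\}\,\frac{ds}{s^2}\,dr.\tag{3.4}$$

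We use the same formula for any other $f$ for which the integral converges absolutely. For $s\le1$, the first and last terms in braces cancel. In all cases the remaining arguments have norm at most $s$. So the integrand is dominated by $4\|f\|_q\,q(s)/s^2$, and

$$\int_0^1\!\!\int_r^\infty\frac{q(s)}{s^2}\,ds\,dr=\int_0^1s^{\eta-1}\,ds+\int_1^\infty s^{-1-\eta}\,ds=\frac2\eta.\tag{3.5}$$

In particular,

$$\sup_{z\in(0,1]^2}|Tf(z)|\le\frac8\eta\,\|f\|_q.\tag{3.6}$$

LEMMA 3.2. *Let $\nu$ be a finite signed measure on $(0,\infty)^2$. Put $\varphi(\theta)=\nu(C_\theta)$ and $f(z)=\nu(D_z)$. Then, for $z\in(0,1]^2$,*

$$\int_0^{\pi/2}h_z\,d\varphi=S\varphi(z)=Tf(z).$$

PROOF. The function $h_z$ is constant outside the interval with endpoints $\pi/4$ and $\arctan(y/x)$. On that interval it equals $y\cot\theta$ if $y\ge x$, and $x\tan\theta$ if $y<x$. Hence $S\varphi(z)=h_z(\pi/2)\varphi(\pi/2)-\int h_z'\varphi\,d\theta$, and the first equality is integration by parts.

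For the second, let $\nu$ first be the unit mass at $(u,v)$. Since $D_{r\vee sz}=D_{r\mathbf 1}\cup D_{sz}$, the expression in braces in (3.4) vanishes if $(u,v)\notin D_{sz}$. Otherwise its last two terms cancel. It therefore equals

$$I_{\{r<u\wedge v\le1\}}\;I_{\{s\ge(u/x)\wedge(v/y)\}}.$$

As $x,y\le1$, these two conditions imply $s>r$. Thus

$$Tf(z)=I_{\{u\wedge v\le1\}}\,(u\wedge v)\Big(\frac xu\vee\frac yv\Big)=I_{\{u\wedge v\le1\}}\,h_z\Big(\arctan\frac vu\Big)=\int_0^{\pi/2}h_z\,d\varphi.$$

The integrand in (3.4) is here nonnegative, with integral at most 1. So Fubini's theorem gives the result for general $\nu$. $\square$

The lemma gives $\hat l_1=T\hat l$, so the limit process for $\hat l_1$ will be $-TB$. It remains to recognize this as the process $A$. That follows from two more applications of the same lemma.

LEMMA 3.3. *If $\Lambda$ has a density which is continuous on $(0,\infty)^2$, then $R_1,R_2$ are continuous there, and almost surely $A=-TB$ on $(0,1]^2$.*

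PROOF. The density is homogeneous of degree $-1$, and $\int_0^\infty\lambda(1,v)\,dv=1$. So $\int_y^\infty\lambda(x,v)\,dv=\int_{y/x}^\infty\lambda(1,v)\,dv$ is continuous in $z$. Differentiating $l(z)=y+\int_0^x\int_y^\infty\lambda(u,v)\,dv\,du$, and using symmetry, we obtain the continuous derivatives

$$\partial_1l(z)=\int_y^\infty\lambda(x,v)\,dv,\qquad\partial_2l(z)=\int_x^\infty\lambda(u,y)\,du.\tag{3.7}$$

Both $A$ and $TB$ are continuous, the latter by dominated convergence. It is therefore enough to show that, at each fixed point of $(0,1]^2$, almost surely

$$TW=S[W_\Lambda(C_\cdot)]\qquad\text{and}\qquad T(-B-W)=SZ.\tag{3.8}$$

Since $EW(z)^2\le2|z|\le2q(|z|)^2$, both sides of the first identity converge as integrals in $L^2(P)$, by (3.5). Their difference lies in the closed linear span of the variables $W_\Lambda(D)$. By Lemma 3.2 with $\nu=\Lambda(\cdot\cap D)$, it is orthogonal to each of them. So it is zero.

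For the second identity, fix a path and consider the continuous vector field

$$H(u,v)=-\lambda(u,v)\,\big(W_1(u),W_2(v)\big)$$

on $(0,\infty)^2$. Boundaries are taken within this open quadrant. By (3.7) and (2.1), the outward flux of $H$ across $\partial D_z$ is $-B(z)-W(z)$. For $\theta<\pi/2$, the boundary of $C_\theta$ consists of a segment of the ray $v=u\tan\theta$, a possibly empty segment of the line $u=1$, and a half-line in $v=1$. The outward normal elements are $(-\tan\theta,1)\,du$, $(1,0)\,dv$ and $(0,1)\,du$. These give the three terms of (2.2), so the flux across $\partial C_\theta$ is $Z(\theta)$. For $\theta=\pi/2$ the ray is absent and the same conclusion holds.

We must thus show that $T$, applied to the fluxes out of the sets $D_z$, equals $S$, applied to the fluxes out of the sets $C_\theta$. For a smooth field with compact support in $(0,\infty)^2$, this follows from the divergence theorem and Lemma 3.2, with the divergence as the density of $\nu$.

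Choose such fields $H^m\to H$ pointwise, with $|H_j^m|\le|H_j|$ for $j=1,2$. (Replace $H_j$ by $\operatorname{sgn}(H_j)(|H_j|-1/m)^+$, multiply by a cutoff function, and mollify on a sufficiently small scale.) On $\partial D_z$, the flux integrands are dominated by a function with integral at most

$$|W_1(x)|+|W_2(y)|\le2\|W\|_q\,q(|z|).$$

This also covers $C_{\pi/2}=D_{\mathbf 1}$. For $\theta<\pi/2$, the corresponding bound on $\partial C_\theta$ is

$$|W_1(1)|+|W_2(1)|+\lambda(1,\tan\theta)\int_0^{1\vee\cot\theta}\big(|W_1(u)|\tan\theta+|W_2(u\tan\theta)|\big)\frac{du}u.$$

Since $W_j(u)=O(u^\eta)$ at zero, this is bounded on compact subintervals of $(0,\pi/2)$, and $S$ integrates only over such an interval. By (3.5) and dominated convergence, the identity passes from $H^m$ to $H$. This proves (3.8). $\square$

PROOF OF THEOREM 2.1. By Proposition 3.2 and (3.2), there are $\varepsilon_n\to0$ a.s. such that

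$$|\sqrt k(\hat l(z)-l(z))+B(z)|\le\varepsilon_n|z|^\eta,\qquad z\in(0,1]^2.$$

Now $\hat l_2(z)=\lim_{c\uparrow1}\hat l(cz)$, and $l$ and $B$ are continuous. So the same bound holds for $\hat l_2$. $\square$

PROOF OF THEOREM 2.2. Apply Lemma 3.2 to $\nu=\sqrt k\,(k^{-1}\sum_i\delta_{\hat\xi_i}-\mu_n)$. With (1.2) and Lemma 3.3, this gives

$$\sqrt k(\hat l_1-l)-b_n-A=T(\hat w_n+B).$$

The left-hand side is homogeneous of degree one, so the supremum in the theorem may be taken over $|z|=1$. By (3.6) it is at most $(8/\eta)\|\hat w_n+B\|_q$, which tends to zero by Proposition 3.2. $\square$

PROOF OF THEOREM 2.3. Choose $\eta\in(0,1/2)$ with $\beta<2+2\eta$, so that $|z|^{2\eta-\beta}$ is integrable on $(0,1]^2$. By the two preceding proofs and (2.4), almost surely

$$\frac{\sqrt k(\hat l_1(z)-\hat l_2(z))}{|z|^\eta}\to\frac{A(z)+B(z)}{|z|^\eta}$$

uniformly on $(0,1]^2$. The limit is bounded, because $\|B\|_q<\infty$ and $A$ is bounded and homogeneous. Square both sides and integrate against $|z|^{2\eta-\beta}\,dz$. $\square$

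REMARK 3.1. The proof of Theorem 2.1 extends to dimension $d$. Assume the analogue of (2.3) for $l$, and that each $\partial_jl$ is continuous on $\{x_j>0\}$. Proposition 3.1, Lemma 3.1 and (3.3) hold with $d$ coordinates in place of two. In the last step of Proposition 3.2, change one coordinate at a time. Where $x_j\ge\varepsilon$, use the mean value theorem. Where $x_j<\varepsilon$, the Lipschitz property of $l$ bounds both the scaled increment and $\partial_jl\,W_j$ by $\sup_{[0,\varepsilon]}|W_j|+o(1)$. Then let $\varepsilon\downarrow0$. This answers the question in [10], Remark 3.8, for the empirical tail dependence function; we do not treat its beta-smoothed version.
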